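\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,top=3cm,bottom=3cm,left=3cm,right=3cm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\oY}{\overline{Y}}
\newcommand{\dbar}{\overline{\partial}}
\newcommand{\idd}{i\partial\overline{\partial}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theoremMain}{Theorem \ref{Main}}
\newtheorem*{theoremAlg}{Theorem \ref{Algebraic}}
\newtheorem*{theoremLin}{Theorem \ref{Linear}}
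\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{remark}{Remark}
\newtheorem*{example}{Example}

\begin{document}

\title[A Levi problem for equivariant CR embeddings]{A Levi problem for equivariant embeddings of Cauchy-Riemann manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let a Lie group $H$ act properly, transversally and with compact quotient on a CR manifold $X$, and let $Y$ be the universal equivariant extension of $X$.
For reductive $H^\C$, we show that $X$ embeds equivariantly into a representation if and only if $Y$ carries a strictly plurisubharmonic function which exhausts $X$.
This replaces the circle factor and the strong pseudoconvexity in the embedding theorem of Fritsch and Heinzner by a necessary and sufficient condition.
For arbitrary real algebraic groups we obtain a criterion in terms of functions of logarithmic growth.
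We also extend the theorem of Fritsch and Heinzner to all closed linear groups, which is the largest possible class.
\end{abstract}

\maketitle

\section*{Introduction}

By Grauert's solution of the Levi problem \cite{GrauertLevi}, the closed complex submanifolds of Euclidean spaces are the complex manifolds with a strictly plurisubharmonic exhaustion.
For CR manifolds, the classical embedding theorems give sufficient conditions in terms of the Levi form.
A compact strongly pseudoconvex CR manifold of hypersurface type embeds if its dimension is at least five \cite{Boutet}, or if it has a transversal CR flow \cite{Lempert}.

Equivariant embeddings were constructed by Herrmann, Hsiao and Li \cite{HHL} and, for compact groups in higher CR codimension, by Fritsch, Herrmann and Hsiao \cite{FHH}.
Hsiao and Yang \cite{HY} recently obtained projective embeddings for transversal $\R^m$-actions.
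These results start from a positive Levi form or a positive line bundle.

Our starting point is the work of Fritsch and Heinzner \cite{FH}, which allows non-compact groups.
Let $H$ be a Lie group which is a subgroup of its universal complexification $H^\C$.
Suppose that $H$ acts properly by CR automorphisms on $X$, that $X/H$ is compact, and that the action is transversal, i.e.
\[
\C T_xX=\C\h(x)\oplus T^{1,0}_xX\oplus T^{0,1}_xX\qquad\text{for all }x\in X,
\]
where $\h(x)$ is the tangent space of the orbit.
Then $X$ lies in a canonical complex $H^\C$-manifold $Y$, its universal equivariant extension.
The main theorem of \cite{FH} gives an equivariant closed embedding of $X$ into a representation under four further hypotheses: $H^\C$ is reductive, $H=G\rtimes S^1$, the connected isotropy groups lie in $G$, and $X$ is strongly pseudoconvex with respect to the circle.

These hypotheses exclude semisimple groups and force $X/H$ to be projective, although an embedding requires neither restriction.
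We replace the last three by an exact condition.

\begin{theoremMain}
Let $H^\C$ be reductive. Then the following are equivalent.
\begin{enumerate}
\item There is an equivariant closed CR embedding of $X$ into a representation of $H$.
\item There is a strictly plurisubharmonic function on $Y$ whose restriction to $X$ is an exhaustion.
\item There is an equivariant biholomorphic map from $Y$ onto a locally closed algebraic subvariety of a representation of $H^\C$ which restricts to a closed CR embedding of $X$.
\end{enumerate}
\end{theoremMain}

In particular, a compact CR manifold with a transversal action of a compact group embeds into some $\C^m$ if and only if $Y$ has a strictly plurisubharmonic function (Corollary \ref{Compact}).
The function in (2) is not required to be invariant, to exhaust $Y$ or to satisfy a growth condition.
The quotient $X/H$ need not be K\"ahler.

Examples in Section \ref{SectionEmbeddings} show that the theorem becomes false if reductivity or the compactness of $X/H$ is dropped, or if the function is only given near $X$.
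For non-reductive algebraic groups the criterion survives if one prescribes the growth.
Let $H$ be an open subgroup of a real algebraic subgroup of $SL_N(\R)$, let $A$ be its complex Zariski closure, put $Y_A=A\times^{H^\C}Y$, and fix a compact set $B$ with $HB=X$.

\begin{theoremAlg}
There is an equivariant locally closed CR embedding $\Phi$ of $X$ into a rational representation of $A$ if and only if $Y_A$ carries a strictly plurisubharmonic function $\psi$ of logarithmic growth.
One can achieve $\|\Phi(hx)\|\geq\|h\|$ on $H\times B$ if and only if one can achieve $\psi(hx)\geq\log\|h\|$ on $H\times B$. In that case $\Phi$ is closed.
\end{theoremAlg}

To prove these results, we compactify the orbits in Section \ref{SectionCompact}.
In Section \ref{SectionRegular} we obtain a K\"ahler current on the compactification by integrating over the fibres, and then construct functions of polynomial growth.
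This uses Demailly's regularisation and $L^2$-methods \cite{Dem82,Dem92,DP} and the continuity of moving Seshadri constants \cite{ELMNP}.
In Section \ref{SectionEmbeddings} we use the minimum principle of Kiselman and Loeb \cite{Kiselman,Loeb} to show that logarithmic growth can always be arranged when the group is reductive.
Two related results are Demailly's characterisation of affine varieties \cite{Dem85}, which assumes an exhaustion with volume and curvature bounds, and the work of Greb and Miebach \cite{GM} on the K\"ahler property for bases of reductive principal bundles.

For groups which are not algebraic we only prove a sufficient condition.
In Section \ref{SectionLine} we define positive characters $\chi\colon H\to S^1$. In the setting of \cite{FH}, the projection $G\rtimes S^1\to S^1$ is one.

\begin{theoremLin}
Let $H$ be a closed linear group with a positive character $\chi$.
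Then $X$ has an equivariant closed CR embedding into a representation $\C^m\times V$, where $H$ acts on $\C^m$ by a positive power of $\chi$.
If $H^\C$ is a closed complex linear group, the embedding can be chosen to extend to a closed equivariant holomorphic embedding $Y\to(\C^m\setminus\{0\})\times V$.
\end{theoremLin}

This contains the main theorem of \cite{FH}. For effective actions, $H$ has to be a closed linear group if an equivariant closed embedding is to exist.

\section{Compactifications}\label{SectionCompact}

Representations are complex and finite-dimensional, and strictly plurisubharmonic functions are smooth.
A smooth embedding $\Phi$ of a CR manifold $X$ into a complex manifold $Z$ is a \textbf{CR embedding} if $d\Phi(T^{1,0}X)=d\Phi(\C TX)\cap T^{1,0}Z$.
We always say whether its image is closed or only locally closed.

Unless stated otherwise, $H$ is a subgroup of $H^\C$ and acts properly and transversally on $X$ by CR automorphisms, with compact quotient.

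\begin{definition}
Let a complex Lie group $A$ act holomorphically on a complex manifold $Y$.
A \textbf{chart} is an invariant open subset isomorphic to $A\times^QS$, where $Q\subset A$ is a closed complex reductive subgroup and $S$ is a ball around $0$ in a unitary representation $T$ of the finite group $\Gamma=Q/Q^0$.
We call $Y$ a \textbf{Seifert $A$-manifold} if it is covered by charts and $M=Y/A$ is compact and Hausdorff.
\end{definition}

The sets $S/\Gamma$ make $M$ a normal complex space. We denote the quotient map by $\pi\colon Y\to M$.
The following is contained in \cite[Theorems 1.4, 1.6, 1.8 and Proposition 1.7]{FH}.

\begin{theorem}[Fritsch--Heinzner]\label{Extension}
There is a Seifert $H^\C$-manifold $Y$ which contains $X$ as a closed $H$-invariant CR submanifold and has the following properties.
\begin{enumerate}
\item $X/H=Y/H^\C$. If $S'$ is a small smooth slice at $x\in X$ and $L=H_x$, then the inclusion of $X$ is given over $S'/L$ by $H\times^LS'\to H^\C\times^{L^\C}S'$. There is a chart centred at $x$ with $Q=L^\C$.
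\item Every equivariant CR map from $X$ to a complex manifold with a holomorphic $H^\C$-action has a unique equivariant holomorphic extension to $Y$.
\end{enumerate}
\end{theorem}

By (1), we have $T_xY=T_xX+iT_xX$ for $x\in X$.

Let $H^\C\to A$ be a holomorphic homomorphism into a linear algebraic group which is injective on $H$.
It maps each $L^\C$ isomorphically onto an algebraic subgroup.
Hence
\[
Y_A:=A\times^{H^\C}Y=(A\times Y)/H^\C
\]
is a Seifert $A$-manifold with charts $A\times^{L^\C}S$ and quotient $X/H$.

\begin{lemma}\label{Induction}
Let $H$ be closed in $SL_N(\R)$ and let $A\subset SL_N(\C)$ be an algebraic group containing $H$.
Then $Y\to Y_A$ is an immersion and $X\to Y_A$ is a closed CR embedding.
\end{lemma}
\begin{proof}
The first claim holds in every chart, because $\h\cap i\h=0$ in $\mathfrak{sl}_N(\C)$.
It remains to see that $X\to Y_A$ is a closed smooth embedding.
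This is local over $M$, where the map is $H\times^LS'\to A\times^{L^\C}S'$.
So it suffices to show that the equivariant map $H/L\to A/L^\C$ is injective and proper.

It is injective, since $L^\C=L\exp(i\mathfrak l)$ meets $SL_N(\R)$ in $L$.
Choose a real positive definite matrix $P$ with $lPl^t=P$ for all $l\in L$, and hence for all $l\in L^\C$.
The map $a\mapsto aPa^t$ factors through $A/L^\C$ and is proper on $H$. This gives properness.
\end{proof}

For the rest of this section, $A\subset SL_N(\C)$ is an algebraic group with $N\geq2$, and $Y$ is any Seifert $A$-manifold.
We write $\|a\|$ for the Hilbert--Schmidt norm. It is submultiplicative and satisfies $\|a\|^2\geq N$ on $A$.

\begin{definition}
A function $\psi\colon Y\to\R$ has \textbf{logarithmic growth} if for every compact $B\subset Y$ there is a constant $c$ with $\psi(ay)\leq c\log\|a\|$ for all $a\in A$ and $y\in B$.
\end{definition}

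For a rational representation $V$ of $A$, let $\E_V$ be the sheaf on $M$ whose sections over $U$ are the equivariant holomorphic maps $\pi^{-1}(U)\to V$.
In a chart these are the $\Gamma$-equivariant holomorphic maps $S\to V^{Q^0}$. Thus $\E_V$ is coherent.

A chart is the part of the smooth affine variety $W=A\times^QT$ which lies over $U=S/\Gamma\subset T/\Gamma$.
The variety $W$ has a closed equivariant embedding into a rational representation.
We cover $Y$ by finitely many charts and let $V$ be the sum of these representations.
For each of the charts we then have a closed equivariant algebraic embedding $\phi_1\colon W\to V$, and
\begin{equation}\label{LocalEmbedding}
(\pi,\phi_1)\colon\pi^{-1}(U)\to U\times V\quad\text{is a closed embedding.}
\end{equation}

\begin{proposition}\label{Compactification}
There are a compact complex manifold $\oY$ and a reduced divisor $D$ with $Y=\oY\setminus D$ such that $\pi$ extends to a projective morphism $\oY\to M$.
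Let $s_D$ be the canonical section of $\OO(D)$ and choose a smooth metric with $\ell:=-\log|s_D|^2\geq1$. Then the following holds.
\begin{enumerate}
\item The function $\ell$ has logarithmic growth.
\item There are a compact set $C\subset Y$ and $c>0$ such that every $y\in Y$ can be written as $y=ay_0$ with $y_0\in C$ and $\log\|a\|\leq c\,\ell(y)$.
\end{enumerate}
\end{proposition}
\begin{proof}
Local sections of $\F=\OO_M\oplus(\E_V\otimes V^*)$ define functions on $Y$.
Evaluating them gives a holomorphic map from $Y$ to the space $\PP(\F)$ of one-dimensional quotients of the fibres of $\F$, which is projective over $M$.

In one of our charts, complete $\phi_1$ to a system of generators $\phi=(\phi_1,\dots,\phi_q)$ of the finite $\C[T]^\Gamma$-module $(\C[T]\otimes V^{Q^0})^\Gamma$ of equivariant morphisms $W\to V$.
Since $T\to T/\Gamma$ is finite, the $\phi_j$ also generate $\E_V|_U$.
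They therefore define a closed embedding of $\PP(\F)|_U$ into $U\times\PP(\C\oplus V^q)$, under which the evaluation map becomes $(\pi,[1:\phi])$.
This is the part over $U$ of an algebraic map on $W$.
Together with \eqref{LocalEmbedding}, it follows that $Y$ is embedded into $\PP(\F)$, that its closure is analytic, and that its boundary is cut out over $U$ by the hyperplane at infinity.
Let $\oY$ be a projective resolution of the closure which is an isomorphism over $Y$, and let $D=\oY\setminus Y$.

Over $U$, the hyperplane at infinity pulls back to an effective divisor with support $D$.
Over compact subsets of $U$, each of the functions $\ell$ and $\log(2+\|\phi\|^2)$ is therefore bounded by a multiple of the other.
As $\phi$ is equivariant and $V$ is rational, this proves (1).

For (2), consider the function $m(y)=\min\{\|a\|\mid y\in aT\}$ on $W$.
It is semialgebraic, and it is locally bounded because $A\times T\to W$ is a surjective submersion.
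Since $\phi$ is proper, $r\mapsto\sup\{m(y)\mid\|\phi(y)\|\leq r\}$ is a finite semialgebraic function for large $r$, so it is bounded by a polynomial.
Hence $\log m\leq c\,\ell$ over compact subsets of $U$.
Now choose in each $S$ a closed concentric ball such that the images of these balls still cover $M$, and let $C$ be their union.
\end{proof}

By (2), every function of logarithmic growth is bounded above by a multiple of $\ell$.
We call a holomorphic function $f$ on $Y$ \textbf{regular} if it is meromorphic on $\oY$, or equivalently if $\log|f|\leq c\,\ell$ for some $c$.

\begin{lemma}\label{Finite}
Any finite set of regular functions lies in a finite-dimensional invariant space of regular functions on which $A$ acts rationally.
\end{lemma}
\begin{proof}
Let $P_k$ be the space of holomorphic functions $f$ for which $\|a\|^{-k}|f(ay)|$ is bounded on $A\times C$.
It is invariant, as the norm is submultiplicative.
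By Proposition \ref{Compactification}(2), its elements have poles of uniformly bounded order along $D$, so $\dim P_k<\infty$.
By (1), every regular function lies in $P_k$ for large $k$.
The matrix coefficients of $P_k$ are spanned by the functions $a\mapsto f(a^{-1}y)$.
These are holomorphic and of polynomial growth on the smooth affine variety $A$, hence algebraic.
\end{proof}

\section{Regular Functions}\label{SectionRegular}

No group appears in this section.
Let $\oY$ be a connected compact complex manifold of dimension $p\geq1$, let $D$ be a reduced divisor and put $Y=\oY\setminus D$. Define $\ell$ and regular functions as above.
We make two assumptions.
\begin{itemize}
\item There are a projective morphism $\pi\colon\oY\to M$ onto a reduced complex space and a compact set $C\subset Y$ with $\pi(C)=M$.
\item There is a strictly plurisubharmonic function $\psi$ on $Y$ which is bounded above by a multiple of $\ell$.
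\end{itemize}
Our aim is to show that $Y$ is quasi-affine.

After dividing $\psi$ by a positive integer, we have $\varphi:=\psi-\ell\leq0$.
The form $\idd\ell$ extends to the curvature form $\theta$ of $\OO(D)$.
Being bounded above, $\varphi$ extends across $D$ in such a way that $\theta+\idd\varphi$ is a closed positive current on $\oY$. On $Y$ this current equals $\idd\psi$.

We will use the following known results.
\begin{itemize}
\item[(A)] (\cite{Dem92}, \cite[Theorem 3.2]{DP}) On a compact hermitian manifold $(Z_0,\omega)$, let $\theta$ be a smooth closed real $(1,1)$-form and let $\theta+\idd\varphi\geq\gamma$ as currents, with $\gamma$ continuous.
For every $\eps>0$ there are a modification $\mu\colon Z\to Z_0$ with $Z$ smooth, a smooth closed $(1,1)$-form $\beta_0\geq\mu^*(\gamma-\eps\omega)$ and an effective $\R$-divisor $E$ such that $\beta_0+[E]$ is cohomologous to $\mu^*\theta$.
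\item[(B)] (\cite[Theorem 3.4]{DP}) A compact complex manifold with a K\"ahler current, i.e. a closed $(1,1)$-current which dominates a hermitian metric, is bimeromorphic to a compact K\"ahler manifold.
\item[(C)] (\cite[Th\'eor\`emes 1.5 and 4.1]{Dem82}) Let $Z$ be the complement of an analytic set in a compact K\"ahler manifold of dimension $p$. Let $\omega$ be any K\"ahler form on $Z$ and let $L\to Z$ be a hermitian line bundle with curvature $\geq\omega$.
Then every $\dbar$-closed square integrable $L$-valued $(p,1)$-form $v$ equals $\dbar u$ with $\|u\|_{L^2}\leq\|v\|_{L^2}$.
\item[(D)] (\cite{OT}) If $\phi$ is a possibly singular plurisubharmonic function on the unit ball of $\C^p$ with $\phi(0)>-\infty$, then there is a holomorphic function $f$ with $f(0)=1$ and $\int|f|^2e^{-\phi}\leq c_p\,e^{-\phi(0)}$.
\item[(E)] (\cite[Section 6, in particular Theorem 6.2 and Proposition 6.6]{ELMNP}) On a projective manifold, the augmented base locus $\mathbf B_+(L)$ of a divisor $L$ is the stable base locus of $L-\eps\Lambda$, where $\Lambda$ is ample and $\eps>0$ is small and rational.
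For a fixed point $y$, the moving Seshadri constant $\epsilon(\|L\|;y)$ is a continuous function on the real N\'eron--Severi space.
It is homogeneous of degree one and vanishes exactly when $y\in\mathbf B_+(L)$.
If $y\notin\mathbf B_+(L)$ and the sections of $L$ generate the $s$-jets at $y$, then $\epsilon(\|L\|;y)\geq s$.
\end{itemize}

The first step makes (C) available.
It could also be deduced from Popovici's singular Morse inequalities \cite{Popovici}, but the map $\pi$ allows a direct proof by fibre integration, a device familiar from \cite{Varouchas}.
The point is that Monge--Amp\`ere masses only have to be bounded along the fibres, where they are controlled by cohomology.

\begin{lemma}\label{Fujiki}
The manifold $\oY$ is bimeromorphic to a compact K\"ahler manifold.
\end{lemma}
\begin{proof}
Put $n=\dim M$ and $r=p-n$. If $n=0$, then $\oY$ is projective, so let $n\geq1$.
As $\pi$ is projective, a relatively ample line bundle has a curvature form $\alpha$ such that
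\[
\omega:=\alpha+\pi^*\omega_M>0
\]
for some hermitian metric $\omega_M$ on $M$.
After doubling $\omega_M$, we also have $\omega\geq\frac12\pi^*\omega_M$.
Fix a resolution $\sigma\colon\tilde M\to M$ and put $\eta=\sigma^*\omega_M$.
Choose a smooth function $\tau\geq0$ with compact support in $Y$ which is positive on $C$ and satisfies $\idd\psi\geq\tau\omega$.

Let $0<\eps\leq1$ and apply (A) with $\gamma=\tau\omega$.
After a further modification, we may assume that $\pi\circ\mu=\sigma\circ g$ for a holomorphic map $g\colon Z\to\tilde M$.
The form $\beta=\beta_0+\eps\mu^*\alpha$ is closed, $\beta+[E]$ is cohomologous to $\mu^*(\theta+\eps\alpha)$, and
\[
\beta_+:=\beta+\eps g^*\eta\geq\mu^*(\tau\omega)\geq0.
\]
The closed $0$-current $g_*(\beta^r)$ is a constant $v_\eps$, and $g_*(\beta^j)=0$ for $j<r$ for reasons of degree.
Therefore
\begin{equation}\label{Push}
g_*(\beta^{r+1})=g_*(\beta_+^{r+1})-(r+1)\,\eps\,v_\eps\,\eta .
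\end{equation}

We first bound $g_*(\beta_+^{r+1})$ from below.
For $x$ outside a proper analytic subset of $M$, the fibre $Y_x$ of $\pi|_Y$ is a closed submanifold of $Y$ of pure dimension $r$. It meets $C$, and $\tau$ is bounded away from zero near $C$.
Lelong's lower bound for the volume of an analytic set in a ball centred on it gives $\int_{Y_x}\tau^{r+1}\omega^r\geq4c$, with $c>0$ independent of $x$ and $\eps$.
Since $\mu$ and $\sigma$ are biholomorphic off sets of measure zero, this says that $g_*\mu^*(\tau^{r+1}\omega^r)\geq4c$. Hence
\begin{equation}\label{Lower}
g_*(\beta_+^{r+1})\geq g_*\mu^*(\tau^{r+1}\omega^{r+1})\geq\tfrac12\,g_*\mu^*(\tau^{r+1}\omega^r)\,\eta\geq2c\,\eta .
\end{equation}

Next we bound $v_\eps$ from above.
Choose $b>0$ with $\theta+\eps\alpha\leq b\omega$ for all $0<\eps\leq1$, and set
\[
I_j=\int_Z\beta^j\wedge\mu^*\alpha^{r-j}\wedge g^*\eta^n,\qquad0\leq j\leq r.
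\]
The form $\eta^n$ has top degree, so it is closed and $\eta^{n+1}=0$. Thus for $j\geq1$ the form
\[
\Xi=\beta^{j-1}\wedge\mu^*\alpha^{r-j}\wedge g^*\eta^n=\beta_+^{j-1}\wedge\mu^*\omega^{r-j}\wedge g^*\eta^n
\]
is both closed and positive. Stokes' theorem and $\int_E\Xi\geq0$ give
\[
I_j=\int_Z\beta\wedge\Xi\leq\int_Z\mu^*(\theta+\eps\alpha)\wedge\Xi\leq b\int_Z\mu^*\omega\wedge\Xi=b\,I_{j-1}.
\]
It follows that
\[
v_\eps\int_{\tilde M}\eta^n=I_r\leq b^rI_0=b^r\int_{\oY}\alpha^r\wedge\pi^*\omega_M^n ,
\]
and the right hand side does not depend on $\eps$.

For small $\eps$, \eqref{Push} and \eqref{Lower} now show that the closed $(1,1)$-current $R=g_*(\beta^{r+1})$ satisfies $R\geq c\eta$.
As $g$ is surjective, we can pull back $R$ by means of local potentials, and $g^*R\geq c\,g^*\eta$.
Then $\mu_*g^*R+c\alpha\geq c\omega$ is a K\"ahler current on $\oY$, and (B) applies.
\end{proof}

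\begin{lemma}\label{Jets}
For every finite set $\Sigma\subset Y$ there is a $\delta>0$ such that, for all $k\geq2$, the sections of $K_{\oY}+kD$ simultaneously generate the jets of order at most $\delta k-p$ at the points of $\Sigma$.
\end{lemma}
\begin{proof}
Choose disjoint coordinate balls $\{|z|<1\}$ in $Y$ centred at the points of $\Sigma$, and a cut-off function $\tau$ supported in them which equals $1$ near $\Sigma$.
Put $w=\tau\log|z|^2\leq0$.
For small $\delta>0$ the function $\psi+2\delta w$ is plurisubharmonic off $\Sigma$.
The weight $\Psi=k(\psi+\delta w)$ then satisfies $\idd\Psi\geq\idd\psi$ and $\Psi\leq k\ell$.

By Lemma \ref{Fujiki}, there is a proper analytic subset of $\oY$ containing $D\cup\Sigma$ whose complement $Z$ is as in (C).
Prescribe a polynomial $P$ on each ball.
Using the K\"ahler form $\idd\psi$, we find a $(p,0)$-form $u$ on $Z$ with $\dbar u=\dbar(\tau P\,dz)$ and $\int|u|^2e^{-\Psi}<\infty$, where $dz=dz_1\wedge\dots\wedge dz_p$.
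Since $|s_D|^{2k}\leq e^{-\Psi}$, the holomorphic section $(\tau P\,dz-u)\otimes s_D^k$ of $K_{\oY}+kD$ is square integrable. It therefore extends to $\oY$.
Near $\Sigma$, the form $u$ is holomorphic and $|u|^2|z|^{-2\delta k}$ is integrable, so $u$ vanishes to order greater than $\delta k-p$.
\end{proof}

\begin{lemma}\label{Projective}
There is a projective manifold $\hat Y$ which contains $Y$ as the complement of a divisor, such that the identity of $Y$ extends to a bimeromorphic map between $\oY$ and $\hat Y$.
\end{lemma}
\begin{proof}
Let $N_k\subset\oY$ be the set where $K_{\oY}+kD$ does not generate $1$-jets. Let $N_k'\subset\oY\times\oY$ be the set of pairs at which the evaluation of sections in the sum of the two fibres is not surjective.
These sets are analytic. Multiplication by $s_D$ shows that their traces on $Y$ and $Y\times Y$ decrease with $k$.
The chains $\bigcap_{j\leq k}N_j$ and $\bigcap_{j\leq k}N_j'$ become stationary by compactness.
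By Lemma \ref{Jets}, the meromorphic map given by $K_{\oY}+kD$ is thus an injective immersion on $Y$ for large $k$.

Take a modification $Y'\to\oY$ with $Y'$ smooth which is an isomorphism over $Y$ and makes this map holomorphic.
Lift the map to $F\colon Y'\to P$, where the projective variety $P$ is the normalisation of the image.
Over the complement of the proper subvariety $F(Y'\setminus Y)$, the map $F$ is injective.
So $F$ is bimeromorphic, and its fibres are connected because $P$ is normal.
A point of $Y$ is isolated in its fibre and is therefore the whole fibre.
Hence $F$ maps $Y$ biholomorphically onto $P\setminus F(Y'\setminus Y)$.
We take for $\hat Y$ a resolution of $P$ which is an isomorphism over this set and turns its complement into a divisor.
\end{proof}

So far we have only produced forms of top degree. The passage to functions is where (E) is needed.

\begin{proposition}\label{QuasiAffine}
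Under the assumptions of this section, the following holds.
\begin{enumerate}
\item Finitely many regular functions map $Y$ isomorphically onto a locally closed algebraic subvariety of some $\C^m$.
\item There is a constant $c$ such that for every $k\geq1$ there is a regular map $F_k\colon Y\to\C^{m_k}$ with
\[
\log\|F_k\|^2\geq k\psi-c\,\ell .
\]
\end{enumerate}
\end{proposition}
\begin{proof}
On a common modification of $\oY$ and $\hat Y$ which is an isomorphism over $Y$, the two boundary divisors pull back to divisors with the same support.
Each of the two functions $\ell$ is thus bounded by a multiple of the other, and the regular functions agree.
We may therefore assume that $\oY$ is projective and that $M$ is a point. We again normalise $\psi$ so that $\varphi=\psi-\ell\leq0$.

Let $\Lambda$ be very ample, let $y\in Y$ and take $\delta$ from Lemma \ref{Jets}.
For large $k$, the divisor $K_{\oY}+kD$ has a section which does not vanish at $y$, so $y\notin\mathbf B_+(K_{\oY}+kD+\Lambda)$.
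By (E) and Lemma \ref{Jets},
\[
\epsilon\big(\|D+\tfrac1k(K_{\oY}+\Lambda)\|;y\big)\geq\delta-\tfrac{p+1}{k}.
\]
Letting $k\to\infty$ gives $\epsilon(\|D\|;y)\geq\delta$. Thus $\mathbf B_+(D)$ does not meet $Y$, and there are positive integers $a,a'$ such that $aD-a'\Lambda$ has no base point in $Y$.
If $E$ is any divisor, then $ja'\Lambda-E$ is very ample for large $j$. Consequently
\begin{equation}\label{Free}
jaD-E=j(aD-a'\Lambda)+(ja'\Lambda-E)
\end{equation}
has no base point in $Y$ and embeds $Y$ as a locally closed subvariety of projective space.
Taking $E=0$ and dividing the sections by $s_D^{ja}$, we obtain (1).

For (2) we follow Demailly's approximation method \cite{Dem92}.
Fix smooth metrics on all line bundles, such that $\Lambda$ has positive curvature $\omega_0$.
From finitely many charts which trivialise $\OO(D)$ and $\OO(\Lambda)$, we obtain by translations and one fixed dilation a coordinate ball $\{|z|<1\}\subset\oY$ centred at each $y\in Y$.
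With a fixed cut-off function $\tau(z)$, put $w_y=p\,\tau\log|z|^2$.
There is an integer $b$, independent of $y$, with $\idd w_y\geq-(b-1)\omega_0$. Let $E=K_{\oY}+b\Lambda$.
In what follows, $c_k$ denotes positive constants which do not depend on $y$.

The local weights of the metric $|\cdot|^2e^{-k\varphi}$ on $\OO(kD)$ are plurisubharmonic.
So (D) gives a section $f$ of $kD+E$ on the ball around $y$ with
\[
|f(y)|=1,\qquad\int|f|^2e^{-k\varphi}\leq c_ke^{-k\varphi(y)}.
\]
Multiply the metric of $kD+b\Lambda$ by $e^{-k\varphi-w_y}$. On $Y\setminus\{y\}$ its curvature is then at least $\omega_0$, and $w_y$ is uniformly bounded on the support of $\dbar\tau$.
By (C), we can solve $\dbar u=\dbar(\tau f)$ with $\int|u|^2e^{-k\varphi-w_y}\leq c_ke^{-k\varphi(y)}$.
As $\varphi,w_y\leq0$, the section $s=\tau f-u$ extends holomorphically to $\oY$ and satisfies $\int|s|^2\leq c_ke^{-k\varphi(y)}$.
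Since $e^{-w_y}$ is not integrable at $y$, we have $u(y)=0$ and $|s(y)|=1$.
For an orthonormal basis $(s_\mu)$ of the sections of $kD+E$, the Cauchy--Schwarz inequality now gives
\[
\sum_\mu|s_\mu|^2\geq c_k^{-1}e^{k\varphi}\quad\text{on }Y.
\]

By \eqref{Free}, there are $k_0\geq1$ and sections $t_\nu$ of $k_0D-E$ without a common zero in $Y$.
By the Nullstellensatz, $\sum|t_\nu|^2\geq e^{-c\ell}$ for some $c$, and this $c$ does not depend on $k$.
The regular functions $f_{\mu\nu}=s_\mu t_\nu/s_D^{k+k_0}$ satisfy $\sum|f_{\mu\nu}|^2\geq c_k^{-1}e^{k\psi-c\ell}$.
Rescaling them gives (2).
\end{proof}

\section{Equivariant Embeddings}\label{SectionEmbeddings}

We first combine the two previous sections.

\begin{proposition}\label{Sufficient}
Let $A\subset SL_N(\C)$ be an algebraic group and let $Y$ be a Seifert $A$-manifold with a strictly plurisubharmonic function $\psi$ of logarithmic growth.
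Then there is an equivariant biholomorphic map $\Phi$ from $Y$ onto a locally closed algebraic subvariety of a rational representation.

If $H\subset A$ is a subgroup, $B\subset Y$ is compact and $\psi(hx)\geq\log\|h\|$ on $H\times B$, then we can achieve $\|\Phi(hx)\|\geq\|h\|$ on $H\times B$.
\end{proposition}
\begin{proof}
Take $\oY$, $\ell$ and $C$ from Proposition \ref{Compactification}. Then $\psi$ is bounded above by a multiple of $\ell$.
After adding finitely many translates to $C$, we have $Y=A^0C$.
For each of the finitely many components $Y_1$ of $Y$, the set $\pi(Y_1)=\pi(C\cap Y_1)$ is then compact and hence equal to $\pi(\oY_1)$.
So Proposition \ref{QuasiAffine} applies to every component; for a point its conclusions are trivial.

Locally constant functions are regular. We therefore obtain a regular embedding $F$ of all of $Y$ onto a locally closed subvariety, as well as regular maps $F_k$ on $Y$ with $\log\|F_k\|^2\geq k\psi-c\ell$.
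Under the additional hypothesis, the logarithmic growth of $\ell$ gives
\[
\log\|F_k(hx)\|^2\geq(k-c')\log\|h\|\quad\text{on }H\times B,
\]
with $c'$ independent of $k$. In that case we fix $k\geq c'+2$, and otherwise $k=1$.

By Lemma \ref{Finite}, the components of $F$ and $F_k$ lie in a rational representation $P$ consisting of regular functions.
The map
\[
\Phi\colon Y\to P^*,\qquad y\mapsto(f\mapsto f(y))
\]
is regular and equivariant, and $F$ and $F_k$ are compositions of $\Phi$ with linear maps.
A suitable multiple of $\Phi$ has the required properties.
\end{proof}

We now return to the CR manifold $X$ and its extension $Y$, and fix a compact set $B\subset X$ with $HB=X$.
A representation of $H$ extends holomorphically to $H^\C$. By Theorem \ref{Extension}, equivariant CR maps from $X$ to a representation therefore extend to $Y$.

\begin{lemma}\label{Necessary}
If $\Phi\colon X\to V$ is an equivariant locally closed CR embedding into a representation, then its extension to $Y$ is an immersion.
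\end{lemma}
\begin{proof}
By equivariance, it suffices to consider a point $x\in X$.
Write a vector in the kernel of $d_x\Phi$ as $v+iw$ with $v,w\in T_xX$.
Then $d\Phi(v)$ and $d\Phi(w)$ lie in $d\Phi(T_xX)\cap i\,d\Phi(T_xX)$.
As $\Phi|_X$ is a CR embedding, $v$ and $w$ lie in $T_xX\cap iT_xX$.
Hence $v+iw$ is tangent to $X$ and must vanish.
\end{proof}

\begin{theorem}\label{Algebraic}
Let $H$ be an open subgroup of a real algebraic subgroup of $SL_N(\R)$, and let $A$ be its Zariski closure in $SL_N(\C)$.
There is an equivariant locally closed CR embedding $\Phi$ of $X$ into a rational representation of $A$ if and only if $Y_A$ carries a strictly plurisubharmonic function $\psi$ of logarithmic growth.

One can achieve $\|\Phi(hx)\|\geq\|h\|$ on $H\times B$ if and only if one can achieve $\psi(hx)\geq\log\|h\|$ on $H\times B$. In that case $\Phi$ is closed.
\end{theorem}
\begin{proof}
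Given $\Phi$, extend it to $Y$ and then to $Y_A$ by $[a,y]\mapsto a\Phi(y)$.
The Lie algebra of $A$ is $\h\oplus i\h$, so $Y\to Y_A$ is locally biholomorphic.
By Lemma \ref{Necessary} and equivariance, the extension is an immersion.
Then $\psi=\log(1+\|\Phi\|^2)$ is strictly plurisubharmonic and has logarithmic growth. It satisfies the lower bound if $\Phi$ does.

The converse follows from Proposition \ref{Sufficient} and Lemma \ref{Induction}.
Finally, the lower bound makes $\Phi$ proper on $X=HB$, because $\|\cdot\|$ is proper on $H$.
\end{proof}

Now let $A=K^\C$ be reductive. We realise it in $SL_N(\C)$ with $K=A\cap SU(N)$.
The next lemma converts arbitrary growth into logarithmic growth.
Its proof is a strict form of the minimum principle of Kiselman and Loeb \cite{Kiselman,Loeb}, applied to an infimal convolution.

\begin{lemma}\label{Minimum}
Let $Y$ be a Seifert $A$-manifold and let $\rho\geq0$ be a $K$-invariant strictly plurisubharmonic function on $Y$.
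Put $\lambda(a)=\log(\|a\|^2/N)$. Then for every $t>0$ the function
\[
\psi_t(y)=\min_{a\in A}\big(\rho(ay)+t\lambda(a)\big)
\]
is smooth, $K$-invariant, strictly plurisubharmonic and of logarithmic growth.
Moreover, $0\leq\psi_t\leq\rho$, and $\psi_t\to\rho$ pointwise as $t\to\infty$.
\end{lemma}
\begin{proof}
The function $\lambda$ is a non-negative $K$-biinvariant exhaustion of $A$ which vanishes exactly on $K$.
It is strictly plurisubharmonic, since $A\to\PP(\C^{N\times N})$ is an immersion.
As $(a,y)\mapsto(a,ay)$ is biholomorphic, the function $F(a,y)=\rho(ay)+t\lambda(a)$ is strictly plurisubharmonic on $A\times Y$.
It is invariant under $a\mapsto ka$ for $k\in K$, and it attains its minimum on every $A\times\{y\}$.

For $0\neq\xi\in i\kk$, the function $\zeta\mapsto F(\exp(\zeta\xi)a,y)$ on $\C$ has positive Laplacian and depends only on $\operatorname{Re}\zeta$.
Its restriction to $\R$ thus has positive second derivative.
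Since $A=K\exp(i\kk)a$ for every $a$, any critical point of $F(\cdot,y)$ on $K\backslash A$ is non-degenerate and is the unique minimum.
By the implicit function theorem, $\psi_t$ is smooth and
\[
\mathcal N=\{(a,y)\mid F(a,y)=\psi_t(y)\}
\]
is a real submanifold of codimension $\dim K$. It meets each $A\times\{y\}$ transversally in one $K$-orbit.

At a point $(a,y)\in\mathcal N$, the complex space $W=T\mathcal N\cap iT\mathcal N$ has complex codimension at most $\dim K=\dim_\C A$.
It meets $T_aA$ trivially, because $Ka$ is totally real.
So $W$ projects isomorphically onto $T_yY$.
The function $F-\psi_t$ is non-negative and vanishes on $\mathcal N$.
Hence its Hessian vanishes on $T\mathcal N$, and its Levi form vanishes on $W$.
The Levi form of $\psi_t$ at $y$ is therefore that of $F$ on $W$, which is positive definite.

The invariance of $\psi_t$ follows from $\lambda(ak)=\lambda(a)$.
The inequality $\psi_t(ay)\leq\rho(y)+t\lambda(a^{-1})$ gives $\psi_t\leq\rho$. It also gives logarithmic growth, since the entries of $a^{-1}$ are polynomials in those of $a$.
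Finally, a minimiser $a_t$ for $\psi_t(y)$ satisfies $\lambda(a_t)\leq\rho(y)/t$, so it approaches $K$ as $t\to\infty$.
Thus $\psi_t(y)\geq\rho(a_ty)\to\rho(y)$.
\end{proof}

We can now prove the main result.
Recall that $H\subset H^\C$ acts properly and transversally on $X$, that $X/H$ is compact, and that $Y$ is the universal equivariant extension.

\begin{theorem}\label{Main}
Let $H^\C$ be reductive. Then the following are equivalent.
\begin{enumerate}
\item There is an equivariant closed CR embedding of $X$ into a representation of $H$.
\item There is a strictly plurisubharmonic function on $Y$ whose restriction to $X$ is an exhaustion.
\item There is an equivariant biholomorphic map from $Y$ onto a locally closed algebraic subvariety of a representation of $H^\C$ which restricts to a closed CR embedding of $X$.
\end{enumerate}
The equivalence remains true if the exhaustion property is omitted in {\rm(2)} and the embeddings of $X$ in {\rm(1)} and {\rm(3)} are only required to be locally closed.
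\end{theorem}
\begin{proof}
Clearly (3) implies (1). If $\Phi$ is as in (1), then $\|\Phi\|^2$ satisfies (2) by Lemma \ref{Necessary}.
Now let $\rho$ be strictly plurisubharmonic on $Y$ and put $A=H^\C$.

By the universal property, $A$ has an antiholomorphic involution $\Theta$ which fixes $H$ pointwise.
Its fixed Lie algebra is $\h$, so $H$ is open in the fixed group and closed in $A$.
A maximal compact subgroup of $A\rtimes\langle\Theta\rangle$ containing $\Theta$ meets $A$ in a $\Theta$-stable maximal compact subgroup $K$.
The uniqueness of the polar decomposition $A=K\exp(i\kk)$ gives
\[
H\subset K\exp(\mathfrak p),\qquad\text{where }\mathfrak p=\h\cap i\kk .
\]
Realise $A$ in $SL_N(\C)$ with $K=A\cap SU(N)$. For $q>0$, the function
\[
\rho_q(y)=\int_Ke^{q\rho(ky)}\,dk
\]
satisfies the hypotheses of Lemma \ref{Minimum}.
That lemma and Proposition \ref{Sufficient} prove the locally closed version of (3).
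If $\mathfrak p=0$, then $X$ is compact and we are done.

Assume that $\mathfrak p\neq0$ and that $\rho|_X$ is an exhaustion. Let $x\in B$ and let $\xi\in\mathfrak p$ be a unit vector.
As the action is proper, the curve $\exp(s\xi)x$ leaves every compact subset of $X$.
So there is an $s_0>0$ such that $y=\exp(s_0\xi)x$ satisfies $\rho(y)>\max_{Kx}\rho$.
Then $\rho_q(y)>\rho_q(x)$ for large $q$.
Lemma \ref{Minimum}, applied to $\rho_q$ with large $t$, yields a $K$-invariant strictly plurisubharmonic function $\psi\geq0$ of logarithmic growth with $\psi(y)>\psi(x)$.

By continuity, there is a $\delta>0$ such that $\psi(\exp(s_0\xi')x')\geq\psi(x')+\delta s_0$ for all $(x',\xi')\in B\times\mathfrak p$ near $(x,\xi)$.
As in the proof of Lemma \ref{Minimum}, the function $s\mapsto\psi(\exp(s\xi')x')$ is convex. Hence
\[
\psi(\exp(s\xi')x')\geq\delta s\qquad\text{for all }s\geq s_0 .
\]
Finitely many of these neighbourhoods cover the product of $B$ and the unit sphere of $\mathfrak p$.
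The sum $\psi$ of the corresponding functions satisfies
\[
\psi(k\exp(\xi)x)\geq\delta\|\xi\|-c\qquad\text{for all }k\in K,\ \xi\in\mathfrak p,\ x\in B,
\]
with new constants $\delta,c>0$.
On the other hand, $\log\|k\exp(\xi)\|\leq\|\xi\|+\log N$.
After multiplying $\psi$ by a constant and adding another, we have $\psi(hx)\geq\log\|h\|$ on $H\times B$.
Proposition \ref{Sufficient} gives an embedding $\Phi$ of $Y$ with $\|\Phi(hx)\|\geq\|h\|$ on $H\times B$. It is proper on $X$, which proves (3).
\end{proof}

\begin{corollary}\label{Compact}
A compact CR manifold $X$ with a transversal CR action of a compact Lie group $H$ has a CR embedding into some $\C^m$ if and only if $Y$ carries a strictly plurisubharmonic function.
\end{corollary}
\begin{proof}
By Theorem \ref{Main}, it suffices to replace a given CR embedding by an equivariant one.
The smooth CR functions form a closed invariant subspace of $C^\infty(X)$, so the $H$-finite ones are dense in it.
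Among CR maps, the CR embeddings are the smooth embeddings for which the complex linear map $\C TX\to\C^m$ has kernel exactly $T^{0,1}X$. This condition is open in the $C^1$-topology.
We may thus assume that the components lie in a finite-dimensional invariant space $P$ of CR functions, and use the evaluation map $X\to P^*$.
\end{proof}

\begin{remark}
If the conditions of Theorem \ref{Main} hold, then $X/H$ is Moishezon. Indeed, it is the image of $\oY$, which is Moishezon by Lemma \ref{Projective}.
\end{remark}

In the following examples, $Y$ is a holomorphic principal $H^\C$-bundle and $X$ is a smooth reduction to $H$.
Then $X$ is a CR submanifold with a proper transversal action, and $Y=H^\C\times^HX$ is its universal equivariant extension.

\begin{example}[The quotient need not be projective]
Let $M$ be a smooth complete non-projective toric variety.
It is the base of a principal $(\C^*)^r$-bundle $Y$ which is an open subset of an affine space \cite{Cox}.
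Every reduction $X$ to $(S^1)^r$ satisfies the conditions of Theorem \ref{Main}.
The hypotheses of \cite{FH} fail for every choice of circle, since they imply that $M$ is projective (see Section \ref{SectionLine}).
\end{example}

\begin{example}[A function near $X$ is not enough]
Let $Y=\C/2\pi(\Z+i\Z)\times(\C^*)^2$, with coordinates $(z,w_1,w_2)$, and let $H=(S^1)^2$.
Put $u=\operatorname{Re}z$, $t=(\log|w_1|,\log|w_2|)$, $e(u)=(\cos u,\sin u)$ and $X=\{t=e(u)\}$.
Along $X$, the Hessian of $\rho=|t|^2-\langle t,e(u)\rangle$ in the variables $(u,t)$ is the positive definite form
\[
\dot u^2-2\dot u\,\langle\dot t,e'(u)\rangle+2|\dot t|^2 .
\]
So $\rho$ is strictly plurisubharmonic near $X$.
But $Y$ contains compact curves. By Corollary \ref{Compact}, $X$ has no CR embedding into any $\C^m$.
\end{example}

\begin{example}[The exhaustion property is not automatic]
Let $H=SL_2(\R)$, and let the matrices $d_t=\operatorname{diag}(t,t^{-1})$, $t\in\C^*$, act on $\C^2$ as multiplication by the scalar $t$.
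Then $Y=SL_2(\C)\times^{\C^*}(\C^2\setminus\{0\})$ is a smoothly trivial principal bundle over $\PP^1$. Let $X$ be a reduction to $H$ through a point $x=[1,v]$.
The manifold $Y$ is open in the affine variety $SL_2(\C)\times^{\C^*}\C^2$, so it has a strictly plurisubharmonic function.
Its complement has codimension two. Hence every holomorphic function on $Y$ stays bounded along $d_tx=[1,tv]\in X$ as $t\searrow0$, and no equivariant embedding of $X$ is closed.
\end{example}

\begin{example}[Reductivity cannot be dropped]
Let $\C$ act on $(\C^*)^2$ by $\zeta\cdot(w_1,w_2)=(e^\zeta w_1,e^{i\zeta}w_2)$. This is Serre's principal $\C$-bundle over an elliptic curve.
Let $H$ be the real Heisenberg group, identify the centre of $H^\C$ with $\C$, and put
\[
Y=H^\C\times^\C(\C^*)^2,\qquad X=H\times^\R\{|w_2|=1\}.
\]
Then $Y\cong\C^2\times(\C^*)^2$ is Stein, so condition (2) holds.
By Lie's theorem, the generator of the centre acts nilpotently in every representation $V$.
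If $\Phi\colon Y\to V$ is equivariant and holomorphic, then a non-zero coefficient of $w_1^jw_2^k$ in the Laurent series of $\Phi|_{(\C^*)^2}$ is an eigenvector of this generator with eigenvalue $j+ik$.
So $\Phi$ is constant on $(\C^*)^2$, and (1) fails.
\end{example}

\begin{example}[Compactness of the quotient cannot be dropped]
Let $M$ be the connected double cover of $\C^2\setminus\R^2$ and let $e>0$ be a smooth exhaustion of $\C^2\setminus\R^2$.
Put $H=S^1$, $Y=M\times\C^*$ and $X=\{|w|=e(z)\}$. The function $|z|^2+|w|^2$ satisfies (2).
If $f\in\OO(M)$ is odd under the deck transformation, then $f^2$ extends to $\C^2$ by Bochner's tube theorem.
If $f\neq0$, the extension has no zero on some ball centred on $\R^2$, so it has a holomorphic square root there. This is impossible, because the cover is connected over that ball.
Thus holomorphic functions on $Y$ do not separate the sheets, and (1) fails.
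\end{example}

\section{Line Bundles}\label{SectionLine}

We finish with the strongly pseudoconvex case, where the sheaves $\E_V$ give embeddings for groups which need not be algebraic.
By a \textbf{closed linear group} we mean a Lie group isomorphic to a closed subgroup of some $GL_m(\C)$, or equivalently of some $SL_N(\R)$. It may have infinitely many components.

Let $\chi\colon H\to S^1$ be a character which is trivial on all connected isotropy groups $H_x^0$. We use the same letter for its extension $H^\C\to\C^*$.
By the slice theorem and the compactness of $M=X/H$, some power $\chi^k$ with $k\geq1$ is trivial on all isotropy groups.
The holomorphic functions on invariant open subsets of $Y$ with $f(hy)=\chi(h)^kf(y)$ then form an invertible sheaf $\LL$ on $M$.

\begin{definition}
We call $\chi$ \textbf{positive} if $\LL$ is ample.
\end{definition}

Both notions of strong pseudoconvexity considered in \cite{FH} lead to positive characters.

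First, let $\alpha$ be the real $1$-form on $X$ which annihilates $T^{1,0}X$ and satisfies $i\alpha(\xi_X)=d\chi(\xi)$ for $\xi\in\h$.
For a local generator $f$ of $\LL$, the function $|f|^2$ on $X$ is invariant and defines an orbifold metric on $\LL$.
On $X$ we have $d\log f=ik\alpha+\partial\log|f|^2$, where the last term is pulled back from $M$. The curvature of the metric is therefore $k\,d\alpha$.
If the Levi form $\frac1{2i}d\alpha(v,\overline w)$ is positive definite on $T^{1,0}X$, then $\LL$ is ample by Baily's theorem \cite{Baily}.

Second, in the main theorem of \cite{FH} one has $H=G\rtimes S^1$, and the unit disc bundle in $Z=\C\times^{S^1}(X/G)$ is assumed to be strongly pseudoconvex. Let $\chi$ be the projection onto $S^1$.
The quotient of $Z$ by the $k$-th roots of unity is the total space of $\LL^{-1}$.
The image of the disc bundle is a finite quotient of a $1$-convex space and hence a $1$-convex neighbourhood of the zero section.
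So $\LL^{-1}$ is weakly negative, and $\LL$ is ample by Grauert's criterion \cite[\S3]{GrauertEx}.

\begin{theorem}\label{Linear}
Let $H$ be a closed linear group with a positive character $\chi$.
Then $X$ has an equivariant closed CR embedding into a representation $\C^m\times V$, where $H$ acts on $\C^m$ by a positive power of $\chi$.
If $H^\C$ is isomorphic to a closed complex subgroup of some $SL_N(\C)$, the embedding can be chosen to extend to a closed equivariant holomorphic embedding $Y\to(\C^m\setminus\{0\})\times V$.
\end{theorem}
\begin{proof}
Identify $S^1\subset\C^*$ with $SO_2(\R)\subset SO_2(\C)$ and put $A=SL_N(\C)\times\C^*\subset SL_{N+2}(\C)$.
For the first claim, we realise $H$ as a closed subgroup of $SL_N(\R)$ and map it to $A$ by $h\mapsto(h,\chi(h))$. Then $X\to Y_A$ is a closed CR embedding by Lemma \ref{Induction}.
For the second claim, we use the same formula on $H^\C\subset SL_N(\C)$. Then $Y$ is a fibre of $Y_A\to A/H^\C$ and hence a closed submanifold of $Y_A$.
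In both cases $\chi$ extends to $A$ as the second projection, and $\LL=\E_{\chi^k}$.

Let $V_0$ be a rational representation of $A$ for which \eqref{LocalEmbedding} holds on $Y_A$.
The space $M$ is projective and $\E_{V_0}$ is coherent.
After replacing $k$ by a multiple, we may assume by Serre's theorems that $\LL$ is very ample and that $\E_{V_0}\otimes\LL=\E_{V_0\otimes\chi^k}$ is generated by global sections $\Psi_1,\dots,\Psi_q$.
Let $F_1,\dots,F_m$ be a basis of $H^0(M,\LL)$ and put $V=(V_0\otimes\chi^k)^q$. We obtain an equivariant holomorphic map
\[
\Phi=(F,\Psi)\colon Y_A\to(\C^m\setminus\{0\})\times V .
\]

Regard $M$ as a subvariety of $\PP^{m-1}$, so that $\pi=[F]$. For $U\subset M$, let $\hat U\subset\C^m\setminus\{0\}$ be the cone over $U$.
If $U$ is a small open set, then some $F_i$ has no zero over $U$, and the map $\phi_1$ from \eqref{LocalEmbedding} can be written as $\sum_jc_j\Psi_j/F_i$ with $c_j\in\OO_M(U)$.
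The closed embedding $(\pi,\phi_1)$ is thus the composition of $\Phi\colon\pi^{-1}(U)\to\hat U\times V$ with a holomorphic map $\hat U\times V\to U\times V_0$.
It follows that $\Phi\colon\pi^{-1}(U)\to\hat U\times V$ is a proper injective immersion.
Since $\hat M$ is closed in $\C^m\setminus\{0\}$, the map $\Phi$ is a closed embedding.

Finally, $\|F\|$ is $H$-invariant and $X/H$ is compact, so $\|F\|$ is bounded away from zero on $X$.
Hence $\Phi(X)$ is closed in $\C^m\times V$.
\end{proof}

\begin{remark}
Suppose that $H$ acts effectively and that $\Phi\colon X\to V$ is a closed equivariant embedding. Then $H\to GL(V)$ is injective.
If the images of $h_j\in H$ converge in $GL(V)$, then $h_jx$ converges in $X$ for every $x$. As the action is proper, a subsequence of $(h_j)$ converges in $H$.
So $H$ is a closed linear group, and the hypothesis on $H$ in Theorem \ref{Linear} cannot be weakened.
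\end{remark}

\end{document}
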